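\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate,natbib}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\mb}{\mathbf}
\newcommand{\mbb}{\boldsymbol}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Flin}{\mathcal{F}_{\mathrm{lin}}}
\newcommand{\FH}{\mathcal{F}_{\mathcal{H}}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\eps}{\varepsilon}

\title{On the number of bits needed for regression and classification with hashed sparse data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Very large sparse datasets are often analysed by replacing each observation with a short string of bits, as in $b$-bit min-wise hashing. Existing theory says how many bits suffice for particular schemes. We determine what can be achieved by \emph{any} scheme that compresses each observation separately to $B$ bits, followed by any estimator.

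For classification with margin $\gamma$ and error $\eps$, the logarithm of the required sample size is, up to universal constant factors,
\[
\log(1/\gamma)+\ell\,\max\big[1,\ \min\{\gamma^{-1/2},\ (\ell/(B\gamma^2))^{1/3}\}\big],\qquad \ell=\log(1/\eps).
\]
With arbitrary label noise, the exponents $1/2$ and $1/3$ both become $1$. It follows that polynomial sample size requires, up to logarithmic factors, the $\gamma^{-2}$ bits that min-wise hashing uses. The best previous lower bound was about $\gamma^{-2/5}$. The same formulae hold for non-interactive local differential privacy.

Least squares behaves very differently. Its minimax risk is of order $n^{-1/2}+(nB)^{-1/3}$, so two bits per observation give consistency. All our upper bounds hold over the reproducing kernel Hilbert space of the resemblance kernel. We identify this space exactly, and it contains interactions of every order.
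\end{abstract}

\section{Introduction}
Text, click-through records and chemical fingerprints typically give a binary design matrix with a huge number of rows and columns, almost all of whose entries are zero. A popular way to handle such a matrix is to read it once, replace every row by a short string of bits, and discard the original. A leading example is $b$-bit min-wise hashing \citep{LK11,LSMK11}, which builds on \citet{BCFM00}.

\citet{SM18} gave this procedure a statistical theory. Suppose each row has $q$ non-zero entries and the signal is linear with coefficient vector $\mbb\beta$. They showed that ridge and logistic regression on $L$ one-bit hashes have in-sample risk of order at most
\begin{equation}\label{eq:SM}
\sqrt{q/n}\,\|\mbb\beta\|_2+q\|\mbb\beta\|_2^2/L,
\end{equation}
and that pairwise interactions are fitted with no change to the method.

A bound of this kind describes one method. Someone who is about to throw the original data away needs to know more:
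\begin{enumerate}[(a)]
\item How many bits per observation are necessary, whatever encoding and estimator are used?
\item Can a shortage of bits be made up for by more observations, and at what rate?
\item For which signals does min-wise hashing attain these limits?
\end{enumerate}
There is good reason to hope for large savings. Different rows could be hashed in different ways, and averaging over many rows might then remove the noise in each short string. We shall see that this works for least squares. For classification it also works, but only at an exponential cost in sample size, and we find the order of the exponent.

\subsection{Our contributions and organisation of the paper}
Section~\ref{sec:methods} describes min-wise hashing and the class of all $B$-bit methods against which we compare it. Section~\ref{sec:approx} identifies the reproducing kernel Hilbert space (RKHS) of the resemblance kernel, together with its norm. This is the class of signals for which our upper bounds hold, and so it addresses (c). Our lower bounds hold already for linear signals.

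The main result is Theorem~\ref{thm:main} in Section~\ref{sec:class}. It gives matching upper and lower bounds on the logarithm of the sample size needed for classification, jointly in the number of bits, the margin and the error. It covers both separable and noisy data. One consequence is that, up to logarithmic factors, no method improves on the better of hashing a row and storing it in full. Section~\ref{sec:logistic} draws the same conclusion for logistic regression.

Section~\ref{sec:ls} gives the minimax rate for least squares. Ordinary min-wise hashing is optimal if new observations must be compressed too. If only the training data are compressed, it is polynomially better to store different hashes for different rows. Section~\ref{sec:ext} extends the main result to local privacy, and Section~\ref{sec:disc} lists what remains open. Proofs are in the appendix.

\subsection{Related work}
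The closest work is that of \citet{DF20}, who answered questions of \citet{STU17} and \citet{DaF19} on learning without interaction. They proved that, for any exponent $a<2/5$, learning a linear classifier with margin $\gamma$ needs either $B\gtrsim\gamma^{-a}$ or $\log n\gtrsim\gamma^{-a}$. Their bound also covers error rates close to $1/2$, which we do not consider. Since random projections use about $\gamma^{-2}$ bits \citep{AV06}, this left open whether hashing is close to optimal. We know of no earlier matching bounds, even for $B=1$.

Our lower bound for separable data uses their construction of two blocks of biased coins, with moment-matched biases and hidden signs. They pass through statistical queries, which costs a factor exponential in $B$. We instead analyse the message directly by hypercontractivity, a tool used for one-way communication by \citet{GKKRW07}, and confine the biases to a window whose width depends on $B$.

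Our upper bound combines random sign projections \citep{C02} with unbiased estimates of polynomials. Such estimates were used for private learning by \citet{ZMW17}. One-sided polynomial approximation appears in \citet{KT14}. Chebyshev polynomials, moment matching and the use of a pilot estimate are familiar from functional estimation \citep{CL11,WY19}.

For least squares we apply the subsampled gradient method of \citet{CSS11} and \citet{HK12} to hashed features. The lower bound is an information argument in the manner of \citet{ZDJW13} and \citet{BHO20}. Particular compression schemes are analysed by \citet{RK21} and \citet{HS26}, among many others.

Finally, the resemblance kernel is strictly positive definite \citep{BJD13}, and \citet{TBSH23} construct random features for it from hashes and from a power series. \citet{SM18} bound the RKHS norms of linear and pairwise interaction signals, and leave a direct analysis of the space open.

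\section{Min-wise hashing and other $B$-bit methods}\label{sec:methods}
\subsection{Notation}
Columns are indexed by $\mathbb N$. We identify a binary row with the finite non-empty set $x\subset\mathbb N$ of its non-zero positions, and write $x^T\mbb\beta=\sum_{j\in x}\beta_j$. The data $(x_i,Y_i)$, $i=1,\ldots,n$, are i.i.d.\ copies of $(x,Y)$. The letters $c$ and $C$ denote positive universal constants, and $\lesssim$ and $\asymp$ hide only such constants. We write $\TV$ for total variation distance and $T_k$ for the Chebyshev polynomial of degree $k$.

\subsection{Construction of the hashed features}
Give the columns independent uniform ranks in $[0,1]$ and independent uniform signs, and call this random assignment $\omega$. The one-bit min-wise hash $s_\omega(x)$ is the sign of the lowest-ranked column in $x$. Two rows have the same lowest-ranked column with probability equal to their resemblance, so
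\begin{equation}\label{eq:J}
\E\{s_\omega(x)s_\omega(x')\}=J(x,x'):=|x\cap x'|/|x\cup x'|.
\end{equation}
From independent copies $\omega_1,\ldots,\omega_L$ we form the unit vector $\mb s(x)=L^{-1/2}(s_{\omega_1}(x),\ldots,s_{\omega_L}(x))^T$. We shall only need $b=1$.

\subsection{General $B$-bit methods}
Let $U$ be any random element independent of the data. A \emph{$B$-bit method} stores
\[
M_i=m_i(x_i,Y_i,U)\in\{0,1\}^B,\qquad i=1,\ldots,n,
\]
and then computes a predictor from $U$ and $(M_i,Y_i)_{i\le n}$. The maps $m_i$ are arbitrary and may differ between rows. The responses are kept exactly, computation is unrestricted, and the predictor may inspect a new row in full. The only constraint is that the code for a row has $B$ bits and does not depend on the other rows.

This class includes $b$-bit min-wise hashing with $B=bL$, quantised random projections and feature hashing. A method that keeps a few rows in full counts as one with large $B$ and small $n$.

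\section{Approximation error}\label{sec:approx}
Let $\cH$ be the RKHS of $J$, and let $\nu_r$ be the measure $r\{v(1-v)\}^{r-1}dv$ on $[0,1]$. Sums over $A$ run over finite non-empty sets of columns.

\begin{thm}\label{thm:rkhs}
We have $J(x,x')=\sum_{A\subseteq x\cap x'}\binom{|x|+|x'|-1}{|A|}^{-1}$. The space $\cH$ consists of the functions
\[
f(x)=\sum_{A\subseteq x}\int_0^1h_A(v)\,v^{|x|-|A|}\,\nu_{|A|}(dv)\qquad\text{with}\qquad\sum_A\|h_A\|_{L^2(\nu_{|A|})}^2<\infty .
\]
The $h_A$ are unique, and the last sum equals $\|f\|_\cH^2$. When $J$ is restricted to rows of size $q$, its RKHS consists of the functions $f(x)=\sum_{A\subseteq x}\theta_A$ for which the squared norm $\sum_{|A|\le q}\binom{2q-1}{|A|}\theta_A^2$ is finite.
\end{thm}

Kernel ridge regression with the resemblance kernel is thus ridge regression on all interactions at once, with coefficients that vary smoothly with the size of the row. On rows of size $q$, a linear signal has squared norm exactly $(2q-1)\|\mbb\beta\|_2^2$.

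Row normalisations can also be read off. Taking $h_{\{j\}}(v)=\beta_j(-\log v)^{a-1}/\Gamma(a)$ shows that $|x|^{-a}x^T\mbb\beta$ has squared norm $\|\mbb\beta\|_2^2\,\Gamma(2a-1)/\Gamma(a)^2$ for $a>1/2$. This diverges as $a\downarrow1/2$, the end of the range of scalings treated by \citet{SM18}.

We work with two classes of signals,
\[
\Flin=\{x\mapsto x^T\mbb\beta:\ 2q\|\mbb\beta\|_2^2\le1\},\qquad \FH=\{f:\|f\|_\cH\le1\}.
\]
With $\Flin$ we always take rows of size $q$, while with $\FH$ the rows are unrestricted. By Theorem~\ref{thm:rkhs}, each member of $\Flin$ extends to a member of $\FH$. It is therefore enough to prove lower bounds for $\Flin$ and upper bounds for $\FH$.

The link with hashing is the following standard fact about random features \citep{RR08,B17}.

\begin{lem}\label{lem:approx}
Every $f\in\cH$ can be written as $f(x)=\E\{w(\omega)s_\omega(x)\}$ with $\E w^2=\|f\|_\cH^2$. If $b^*_l=w(\omega_l)/\sqrt L$, then $\E\|\mb b^*\|_2^2=\|f\|_\cH^2$. For each $x$, the quantity $\mb s(x)^T\mb b^*$ has mean $f(x)$ and variance at most $\|f\|_\cH^2/L$.
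\end{lem}

\section{Prediction error}
\subsection{Classification}\label{sec:class}
Let $Y\in\{-1,1\}$, and for a classifier $\hat c$ write $\err(\hat c)=\pr\{\hat c(x)\ne Y\}$, where $(x,Y)$ is a new observation. Fix $\cF\in\{\Flin,\FH\}$, a margin $\gamma$ and a target error $\eps$. We consider two problems.
\begin{itemize}
\item In the \emph{separable} problem we require $\E\,\err(\hat c)\le\eps$ for every distribution under which some $f\in\cF$ has $Yf(x)\ge\gamma$ almost surely.
\item In the \emph{agnostic} problem we require $\E\,\err(\hat c)\le\inf_{f\in\cF}\pr\{Yf(x)<\gamma\}+\eps$ for every distribution.
\end{itemize}
Let $N$ be the least $n$ for which some $B$-bit method meets the requirement. Put
\begin{equation}\label{eq:K}
\ell=\log\frac1\eps,\qquad u=\frac{\ell}{B\gamma^2},\qquad
K=\begin{cases}\ell\max\{1,\min(\gamma^{-1/2},u^{1/3})\}&\text{(separable)},\\ \ell\max\{1,\min(\gamma^{-1},u)\}&\text{(agnostic)}.\end{cases}
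\end{equation}

\begin{thm}\label{thm:main}
Let $B\ge1$ and $\gamma\le1/8$. Let $\eps\le1/4$ in the separable problem and $\eps\le10^{-4}$ in the agnostic problem. For $\cF=\FH$, and for $\cF=\Flin$ provided $q\ge K/\gamma^2$,
\[
\log N\asymp\log(1/\gamma)+K .
\]
\end{thm}

The quantity $u$ is the factor by which $B$ falls short of $\gamma^{-2}\log(1/\eps)$, the number of random projections normally used to preserve a margin. When $u$ is bounded, $N$ is polynomial in $1/\gamma$ and $1/\eps$. Beyond that point, the power of $1/\eps$ grows like $u^{1/3}$ for separable data and like $u$ for noisy data.

For example, fix $\eps$ and take $B\asymp\gamma^{-a}$ in the separable problem. Then $\log N\asymp\gamma^{-(2-a)/3}$ for $1/2\le a<2$, and $\log N\asymp\gamma^{-1/2}$ for $0\le a\le1/2$. One bit per observation is enough to learn, and $\gamma^{-1/2}$ bits do not improve the order of the exponent.

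The lower bound has a version for every sparsity level, and ordinary hashing comes close to it.

\begin{cor}\label{cor:bits}
Let $n\ge3$, and let $q$ and $\gamma$ be arbitrary. If a $B$-bit method solves the separable problem for $\Flin$ with $\eps=1/4$, then
\[
B+\log n\ \ge\ c\,\min\Big\{\frac{\gamma^{-2}}{\log^3n},\ \frac{q}{\log^4n}\Big\}.
\]
\end{cor}

\begin{prop}\label{prop:erm}
In the separable problem for $\FH$, store $\mb s(x_i)$, so that $B=L$, and minimise the training error over halfspaces in $\R^L$. The expected error is at most $1/(L\gamma^2)+C\sqrt{L/n}$. In particular, error $1/4$ is reached with $B\asymp n\asymp\gamma^{-2}$.
\end{prop}

Alternatively, one can store each row essentially in full. Hashing the column names into a range of size $100(n+1)^2q^2$ takes $O(q\log(nq))$ bits per row. With probability at least $0.99$, it causes no collision among the training rows and a new row. So for polynomial sample sizes the number of bits needed is $\min(\gamma^{-2},q)$, up to logarithmic factors. Min-wise hashing attains the first term for all of $\FH$ at once.

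We now indicate where the exponents come from. Suppose the coordinates of a row agree with a hidden sign vector with a random bias $t$, and that $|t|\le\rho$ with $\rho$ of order $\min(1,\sqrt{k/B})$. We show that a $B$-bit message then reveals only the first $k$ moments of $t$, apart from an error of order $e^{-k}$. Conversely, $B$ random sign projections allow any polynomial of degree $k$ on such a window to be estimated with variance $e^{O(k)}$.

A polynomial of degree $k$ resolves distances $\rho/k^2$ at the edge of an interval of length $\rho$, and distances $\rho/k$ in its interior. With separable data the decision boundary lies at the edge of the support, whereas with noisy data it lies inside. Solving $\gamma=\rho/k^2$ and $\gamma=\rho/k$ for $k$ gives the two cases of \eqref{eq:K} for fixed $\eps$.

\subsection{Logistic regression}\label{sec:logistic}
The obstruction persists in a correctly specified logistic model.

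\begin{cor}\label{cor:logistic}
Consider rows of size $q$ and models in which the log-odds of $Y=1$ are $x^T\mbb\beta$, with $2q\|\mbb\beta\|_2^2\le R^2$. Let $n\ge3$. Suppose a $B$-bit method has expected error within $1/5$ of the Bayes error for every such model and every distribution of $x$. Then
\[
B+\log n\ \ge\ c\,\min\{R^2/\log^5n,\ q/\log^4n\}.
\]
\end{cor}

The bound \eqref{eq:SM} is informative when $L\gtrsim q\|\mbb\beta\|_2^2$. For prediction at new observations with $\|\mbb\beta\|_2\lesssim1$, every method therefore needs this many bits, up to powers of $\log n$.

\subsection{Least squares}\label{sec:ls}
Now suppose $\E(Y\,|\,x)=f(x)$ and $\mathrm{Var}(Y\,|\,x)\le\sigma^2$, where $f/R\in\cF$. We measure risk by $\E\{\hat f(x)-f(x)\}^2$ at a new observation, and take the worst case over all such distributions.

\begin{thm}\label{thm:ls}
Let $B\ge2$, $R\le\sigma$ and $\nu:=nR^2/\sigma^2\ge1$. Let $\cF=\FH$, or let $\cF=\Flin$ with $q\ge\sqrt\nu$.
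\begin{enumerate}[(i)]
\item The minimax risk over $B$-bit methods is of order $R^2\{\nu^{-1/2}+(\nu B)^{-1/3}\}$.
\item If the predictor may see a new row only through a $B$-bit function of that row and $U$, the minimax risk is of order $R^2\{\nu^{-1/2}+B^{-1}\}$.
\end{enumerate}
\end{thm}

Both rates are attained by stochastic gradient descent on one-bit min-wise hashes. In (ii) every row uses the same $B$ hashes, and the rate has the form \eqref{eq:SM}. In (i) we create a pool of about $(\nu B)^{1/3}$ hashes and store a random selection of $B$ of them for each row.

With $B$ fixed, the risk in (ii) does not tend to zero, whereas that in (i) decays like $n^{-1/3}$. Moreover, for $B\le\sqrt\nu$ the rate in (i) depends only on the total storage $nB$. Bits and observations are thus interchangeable for least squares, in sharp contrast to Theorem~\ref{thm:main}.

\section{Extension to local privacy}\label{sec:ext}
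A non-interactive method is \emph{$\alpha$-locally private} if, given $U$, each $M_i$ is drawn from a distribution that changes by a factor of at most $e^\alpha$ when $(x_i,Y_i)$ is changed arbitrarily. Messages may have any length, and the responses are not released separately.

\begin{thm}\label{thm:ldp}
For $\alpha\ge1$, Theorem~\ref{thm:main} holds for non-interactive $\alpha$-locally private methods, with $\alpha$ in place of $B$.
\end{thm}

For fixed $\alpha$ and $\eps$, the sample complexity is therefore $\exp\{\Theta(\gamma^{-1/2})\}$ for separable data and $\exp\{\Theta(\gamma^{-1})\}$ for noisy data. The first of these settles the exponent in the problem studied by \citet{DF20}.

\section{Discussion}\label{sec:disc}
How far sparse data can be compressed depends on the loss. For least squares, very short codes lose only a polynomial amount of information. For classification, each row needs about as many bits as min-wise hashing gives it, and a polynomial shortfall costs exponentially many observations.

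Several questions remain. Theorem~\ref{thm:main} determines $\log N$ only up to constant factors. Its upper bound uses an exhaustive search, and we make no claim of computational efficiency for it. The powers of $\log n$ in Corollary~\ref{cor:logistic} may not be sharp. We have also not determined the least squares rate when $R\gg\sigma$ or $q\ll\sqrt\nu$.

\appendix

\section{Approximation error results}
\subsection{Proof of Theorem~\ref{thm:rkhs}}
We use the standard fact that if a kernel equals $\langle\Phi(x),\Phi(x')\rangle$, then its RKHS consists of the functions $\langle h,\Phi(\cdot)\rangle$, with norm the least $\|h\|$ among representations. Define $\Phi(x)\in\bigoplus_AL^2(\nu_{|A|})$ by $\Phi_A(x)(v)=\ind_{\{A\subseteq x\}}v^{|x|-|A|}$. Put $m=|x|+|x'|-1$ and $t=|x\cap x'|$. A common subset of size $r$ contributes $r\int_0^1v^{m-r}(1-v)^{r-1}dv=\binom mr^{-1}$ to $\langle\Phi(x),\Phi(x')\rangle$. By the binomial theorem,
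\[
\sum_{r=1}^t\binom tr r\int_0^1v^{m-r}(1-v)^{r-1}dv=t\int_0^1v^{m-t}dv=\frac t{m+1-t}=J(x,x').
\]

It remains to prove uniqueness. Suppose $h$ represents the zero function, and let $\theta_A(a)=\int h_A(v)v^{a-|A|}\nu_{|A|}(dv)$, so that $|\theta_A(a)|\le\|h_A\|$. Fix $A$ and $a\ge|A|$. Evaluate the function at $A\cup D$, where $|D|=a-|A|$, and let $\min D\to\infty$. The boundedly many terms that involve $D$ tend to zero by square summability. Hence $\sum_{A'\subseteq A}\theta_{A'}(a)=0$, and induction on $|A|$ gives $\theta_A(a)=0$. So $h_A$ is orthogonal to all polynomials, and $h_A=0$.

On rows of size $q$, the same argument applies to the feature map with coordinates $\ind_{\{A\subseteq x\}}\binom{2q-1}{|A|}^{-1/2}$. \qed

\subsection{Proofs of Lemma~\ref{lem:approx} and Proposition~\ref{prop:erm}}
By \eqref{eq:J}, the map sending $x$ to $\omega\mapsto s_\omega(x)$ is a feature map for $J$, which gives $w$. The quantity $\mb s(x)^T\mb b^*$ is an average of $L$ independent copies of $w(\omega)s_\omega(x)$, whose second moment is $\|f\|_\cH^2$. This proves the lemma.

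For the proposition, Chebyshev's inequality gives $\pr\{Y\mb s(x)^T\mb b^*\le0\}\le1/(L\gamma^2)$. Given the hashes, the expected excess error of empirical risk minimisation over a class of VC dimension at most $L$ is at most $C\sqrt{L/n}$. \qed

\section{Lower bounds for classification}
In this section and the next, put $\kappa=1/2$ in the separable problem and $\kappa=1$ in the agnostic problem. Then $K=\max(\ell,K^\circ)$, where
\[
K^\circ=\ell\min\{\gamma^{-\kappa},u^{\kappa/(2-\kappa)}\}.
\]

\subsection{Preliminary results}
Let $\mb a\in\{-1,1\}^d$ and let $\Pi$ be a probability measure on $[-1,1]$. We write $\mu_{\mb a,\Pi}$ for the law of $\mb z\in\{-1,1\}^d$ when $t\sim\Pi$ and, given $t$, the $a_jz_j$ are independent with mean $t$.

\begin{lem}\label{lem:hyper}
Let $\Pi$ and $\Pi'$ be supported in $[-\rho,\rho]$ and have the same moments of order at most $k$. Let $\rho\le r\le1$ and let $m:\{-1,1\}^d\to\{0,1\}^B$. If $\mb a$ is uniform, the laws of $m(\mb z)$ under $\mu_{\mb a,\Pi}$ and $\mu_{\mb a,\Pi'}$ have expected total variation distance at most $(\rho/r)^{k+1}e^{Br^2}$.
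\end{lem}
\begin{proof}
We use the Bonami--Beckner inequality \citep[Chapter 9]{OD14}. For $F=\sum_S\hat F(S)\prod_{j\in S}z_j$ and $0\le r\le1$, it states that $\sum_Sr^{2|S|}\hat F(S)^2\le\|F\|_{1+r^2}^2$, the norm being taken under the uniform measure.

Let $F_v$ be the indicator of $\{m=v\}$, and let $p_v$ be its mean under the uniform measure. Put $\Delta_j=\int t^jd(\Pi-\Pi')$. Then $\Delta_j=0$ for $j\le k$, and $|\Delta_j|\le2\rho^j$. The two probabilities of the message $v$ differ by
\[
D_v(\mb a)=\sum_{|S|>k}\hat F_v(S)\Delta_{|S|}\prod_{j\in S}a_j .
\]
By the Cauchy--Schwarz inequality and Parseval's identity,
\begin{equation}\label{eq:Dv}
\E|D_v(\mb a)|\le2\Big(\sum_{|S|>k}\rho^{2|S|}\hat F_v(S)^2\Big)^{1/2}\le2(\rho/r)^{k+1}\|F_v\|_{1+r^2}.
\end{equation}
Finally $\sum_v\|F_v\|_{1+r^2}=\sum_vp_v^{1/(1+r^2)}\le2^{Br^2/(1+r^2)}\le e^{Br^2}$, by concavity. The total variation distance is $\frac12\sum_v|D_v|$.
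\end{proof}

\begin{prop}\label{prop:lower}
There is a universal $c_0\in(0,1/2)$ with the following property. Let $\eps$ be as in Theorem~\ref{thm:main}, and let the integer $k$ satisfy $\ell\le k\le c_0K^\circ$ and $q\gamma^2\ge k+1$. Then every $B$-bit method with $n\le e^k$ fails the requirement for $\Flin$.
\end{prop}
\begin{proof}
Put $g=8\gamma$ and $\eta=e^{-2k-3}$, and note that $n\eta\le\eps/20$. Let $\rho=g(32k/\ell)^2$ in the separable problem and $\rho=16gk/\ell$ in the agnostic problem, and let $r=e^3\rho$. In both cases $\rho\ge2g$ and $r\le C_0\gamma(k/\ell)^{1/\kappa}$, where $C_0=2\times10^5$. Take $c_0=C_0^{-2}$. The assumption $k\le c_0K^\circ$ then gives
\[
r\le C_0c_0^{1/\kappa}\le1,\qquad Br^2\le C_0^2k\,(k/\ell)^{(2-\kappa)/\kappa}/u\le k .
\]
So the bound in Lemma~\ref{lem:hyper} is at most $\eta$.

Let $d=\lfloor q/2\rfloor$. We code a pair $(\mb z,\mb z')$ of vectors in $\{-1,1\}^d$ as a row of size $q$. Each of the $2d$ coordinates is given two columns, one for each sign, and if $q$ is odd one further column belongs to every row. Let $\mb a$ and $\mb a'$ be independent and uniform on $\{-1,1\}^d$. On the row coding $(\mb z,\mb z')$, set $f=\mb a^T\mb z/(4d)$ and $f'=\mb a'^T\mb z'/(4d)$. These are linear in the row, with $2q\|\mbb\beta\|_2^2=q/(4d)\le1$, so they lie in $\Flin$.

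Define the distribution $Q(\Pi,\Pi')$ as follows. Draw independently a uniform label $Y$, a vector $\mb z\sim\mu_{\mb a,\Pi}$ and a vector $\mb z'\sim\mu_{\mb a',\Pi'}$, and let $x$ code $(Y\mb z,Y\mb z')$. We need three facts.
\begin{enumerate}[(F1)]
\item Given that the bias of $\mb z$ is at least $g$, Hoeffding's inequality shows that $Yf(x)<\gamma$ has probability at most $e^{-8d\gamma^2}\le\eta$. The same holds for $\mb z'$ and $f'$.
\item Reversing the sign of the label turns $Q(\Pi,\Pi')$ into $Q(\check\Pi,\check\Pi')$, where $\check\Pi$ is the reflection of $\Pi$ about zero.
\item Suppose one argument of $Q$ is replaced by another measure, the two being supported in $[-\rho,\rho]$ with equal moments up to order $k$. For fixed $U$, the law of $(M_i,Y_i)$ then changes by at most $\eta$ in total variation, on average over $(\mb a,\mb a')$. To see this, condition on $Y_i$ and on the other block and its hidden signs, and apply Lemma~\ref{lem:hyper}.
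\end{enumerate}

We also use Le Cam's argument. Suppose the errors of every classifier under distributions $P_0$ and $P_1$ sum to at least $E$. Then the expected errors of any method sum to at least $E(1-\TV)$, where $\TV$ is the distance between the two laws of the stored data. Given $U$, $\mb a$ and $\mb a'$, the rows are independent, so the distances for individual rows may be added to bound $\TV$.

\emph{Separable problem.} Take $\Pi_\pm$ from Lemma~\ref{lem:priors}(i), whose atoms at $\pm g$ have mass at least $\eps^{1/8}$. Let $P_0$ be $Q(\Pi_+,\Pi_-)$ conditioned on $Yf(x)\ge\gamma$. Let $P_1$ be $Q(\Pi_-,\Pi_+)$ conditioned on $Yf'(x)\ge\gamma$. Both are separable, and by (F1) each conditioning changes the law by at most $\eta$.

Before conditioning, the two laws dominate $\eps^{1/4}Q(\delta_g,\delta_{-g})$ and $\eps^{1/4}Q(\delta_{-g},\delta_g)$ respectively. By (F2), the errors of any classifier under $Q(\delta_g,\delta_{-g})$ and $Q(\delta_{-g},\delta_g)$ sum to $1$. We may therefore take $E=\eps^{1/4}-2\eta\ge2.7\eps$.

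Applying (F3) twice gives $\E\,\TV\le4n\eta\le1/20$. Hence for some $(\mb a,\mb a')$ and one of $P_0,P_1$, the expected error is at least $1.35\times0.95\,\eps>\eps$.

\emph{Agnostic problem.} Take $\Pi$ from Lemma~\ref{lem:priors}(ii), and let $P_0=Q(\Pi,\delta_0)$ and $P_1=Q(\check\Pi,\delta_0)$. By (F2) we may take $E=1$. The measures $\Pi$ and $\check\Pi$ have the same moments up to order $k$, so $\E\,\TV\le n\eta$ by (F3). The expected error is thus at least $(1-n\eta)/2$ for one of these distributions.

On the other hand $\Pi([g,\rho])\ge1/2+\sqrt\eps/36$. Using $f$ under $P_0$ and $-f$ under $P_1$, the benchmark error is at most $1/2-\sqrt\eps/36+\eta$. Since $\sqrt\eps/36\ge2.7\eps$ for $\eps\le10^{-4}$, the excess error is greater than $\eps$.
\end{proof}

\subsection{Proof of the lower bound in Theorem~\ref{thm:main}}
We first recall the usual bound for uncompressed data. Take $m=\lfloor1/(2\gamma^2)\rfloor$ disjoint rows of size $q$, and fix their labels uniformly at random. Coefficients $\pm1/(q\sqrt{2m})$ give a member of $\Flin$ with margin at least $\gamma$. Put mass $1-4\eps$ on the first row and spread the rest evenly.

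An unseen row is misclassified with probability $1/2$, so the expected error is at least $2\eps\{1-4\eps n/(m-1)\}$. Hence $N\ge(m-1)/(8\eps)\ge1/(18\gamma^2\eps)$. As $\gamma^2\eps\le1/256$, we obtain $\log N\gtrsim\log(1/\gamma)+\ell$ in both problems.

If $c_0K^\circ<\ell+1$, then $K\lesssim\ell$ and we are done. Otherwise let $k=\lfloor c_0K^\circ\rfloor$. Then $k\ge\ell$ and $k+1\le K\le q\gamma^2$, so Proposition~\ref{prop:lower} gives $\log N\ge k\ge c_0K/2$. \qed

\subsection{Proofs of Corollaries~\ref{cor:bits} and~\ref{cor:logistic}}
Let $k=\lceil\log n\rceil\ge2$ and $\eps=1/4$, so that $1<\ell\le k$. Consider any margin $\gamma'$ with $q\gamma'^2\ge k+1$. The conditions of Proposition~\ref{prop:lower} for the separable problem hold whenever
\begin{equation}\label{eq:small}
(B+k)k^3\gamma'^2\le c_0^4 .
\end{equation}

For Corollary~\ref{cor:bits}, take $\gamma'=\max\{\gamma,\sqrt{(k+1)/q}\}$. A method that succeeds with margin $\gamma$ also succeeds with margin $\gamma'$. So \eqref{eq:small} fails, which is the claim.

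For Corollary~\ref{cor:logistic}, take $\gamma'=\max\{(k+4)/R,\sqrt{(k+1)/q}\}$ and suppose \eqref{eq:small} holds. The method then has error above $1/4$ under some distribution separated with margin $\gamma'$ by some $f\in\Flin$. Redraw the labels from the logistic model with log-odds $Rf$. Each label changes with probability at most $e^{-k-4}$. So the error is still above $1/4-(n+1)e^{-k-4}$, while the Bayes error is at most $e^{-k-4}$. The difference exceeds $1/5$, a contradiction. Hence \eqref{eq:small} fails. \qed

\section{Upper bounds for classification}
\subsection{Preliminary results}
\begin{lem}\label{lem:coins}
Let $g\le1/10$ and $\delta\le1/4$, and define $K$ by \eqref{eq:K} with $(g,\delta)$ in place of $(\gamma,\eps)$. Let $\xi_1,\xi_2,\ldots$ be i.i.d.\ signs with mean $\tau$. There is a statistic $W$ which is a function either of $\xi_1,\ldots,\xi_B$, or of an independent random index $j$ and the single product $\xi_1\cdots\xi_j$, with the following properties. Writing $\psi(\tau)=\E W$,
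\begin{enumerate}[(i)]
\item $\psi(\tau)\ge\ind_{\{\tau\le0\}}-2\delta$ and $\E W^2\le e^{CK}$ for all $\tau\in[-1,1]$;
\item $\psi(\tau)\le2\delta$ for $\tau\ge g$;
\item if $\kappa=1$, then $\psi(\tau)\le1+\delta$ for all $\tau\in[-1,1]$.
\end{enumerate}
\end{lem}
\begin{proof}
In this proof $\ell=\log(1/\delta)$ and $u=\ell/(Bg^2)$. Given $\rho\in[2g,1]$, let $P(\tau)=\sum_{j=0}^kp_j(\tau/\rho)^j$ be the polynomial of Lemma~\ref{lem:poly}, where $k=\lceil C_1\ell(\rho/g)^\kappa\rceil\ge\ell$. Set
\[
h=\Big\lfloor\min\Big\{\frac{16}{g^2},\ \Big(\frac{Bg^\kappa}{32C_1\ell}\Big)^{2/(2-\kappa)}\Big\}\Big\rfloor .
\]

\emph{Case $h<64$.} Here $B\lesssim\ell g^{-\kappa}$, so $u^{\kappa/(2-\kappa)}\gtrsim g^{-\kappa}$ and $K\gtrsim\ell g^{-\kappa}$. Take $\rho=1$, so that $k\lesssim K$. Draw $j$ uniformly from $\{0,\ldots,k\}$ and put $W=(k+1)p_j\xi_1\cdots\xi_j$. Then $\psi=P$ and $|W|\le(k+1)16^k$, which proves the claims.

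\emph{Case $h\ge64$.} Take $\rho=8/\sqrt h\in[2g,1]$. Then $2kh\le32C_1\ell g^{-\kappa}h^{1-\kappa/2}\le B$. Also $hg^2\gtrsim\min\{1,u^{-2/(2-\kappa)}\}$ and $h\ge1$, so $k\asymp\ell(hg^2)^{-\kappa/2}\lesssim K$.

Let $\hat\tau_0$ be the mean of $kh$ of the signs. Let $\hat\tau_1,\ldots,\hat\tau_k$ be the means of $k$ further disjoint groups of size $h$. Define
\[
\hat P=\sum_{j=0}^kp_j\prod_{i=1}^j\frac{\hat\tau_i}\rho,\qquad W=\ind_{\{\hat\tau_0<-\rho/2\}}+\ind_{\{|\hat\tau_0|\le\rho/2\}}\hat P .
\]
The estimate $\hat P$ is unbiased for $P(\tau)$ and independent of $\hat\tau_0$, so
\[
\psi(\tau)=\pr(\hat\tau_0<-\rho/2)+\pr(|\hat\tau_0|\le\rho/2)P(\tau).
\]
Put $s=\max(1,|\tau|/\rho)$. Since $\E(\hat\tau_i/\rho)^2\le s^2+1/64\le2s^2$ and $\sum_j|p_j|\le16^k$, we have $|P(\tau)|\le(16s)^k$ and $\E\hat P^2\le(512s^2)^k$. By Hoeffding's inequality, a deviation of $\hat\tau_0$ from $\tau$ by $y\rho/2$ or more in a given direction has probability at most $e^{-8ky^2}$.

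Suppose $|\tau|\le\rho$. Then $\E W^2\le1+512^k$. We have $\pr(\hat\tau_0>\rho/2)\le\delta$ if $\tau\le0$, and $\pr(\hat\tau_0<-\rho/2)\le\delta$ if $\tau\ge0$. The bounds on $\psi$ now follow from those on $P$.

Suppose $|\tau|>\rho$. Then $\pr(|\hat\tau_0|\le\rho/2)\le e^{-8ks^2}$, so $\E W^2\le1+(512s^2e^{-8s^2})^k\le2$. The second term of $\psi$ has modulus at most $(16se^{-8s^2})^k\le e^{-5k}\le\delta$. The first term is within $\delta$ of $\ind_{\{\tau\le0\}}$. The claims again follow.
\end{proof}

\subsection{Proof of the upper bound in Theorem~\ref{thm:main}}
Apply Lemma~\ref{lem:coins} with $g=\gamma/10$ and $\delta=\eps/11$. This changes $K$ by at most a constant factor. Let $V=e^{CK}\ge1$ be the bound on $\E W^2$, and draw $L=\lceil16\sqrt V/(\delta\gamma^2)\rceil$ min-wise hashes.

\emph{The code.} For each row draw fresh standard Gaussian vectors $\mb G_1,\mb G_2,\ldots$ in $\R^L$ as part of $U$, and let $\zeta_j=\sgn\{Y\mb G_j^T\mb s(x)\}$. Store $\zeta_1,\ldots,\zeta_B$, or the product $\zeta_1\cdots\zeta_j$, according to the case in Lemma~\ref{lem:coins}.

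Given the hashes and the observation, for any unit vector $\mb v$ the signs $\xi_j=\zeta_j\,\sgn(\mb G_j^T\mb v)$ are i.i.d.\ with mean
\[
\tau(\mb v)=(2/\pi)\arcsin\{Y\mb s(x)^T\mb v\}.
\]
So the statistic $W$ can be computed for every $\mb v$ from the same stored bits. Let $\mu(\mb v)$ be its expectation given the hashes. By Lemma~\ref{lem:coins}(i), the classifier $\sgn\{\mb s(x)^T\mb v\}$ has error at most $\mu(\mb v)+2\delta$.

\emph{The estimator.} Let $\mathcal N$ be a $\gamma/6$-net of the unit sphere in $\R^L$, with $|\mathcal N|\le(1+12/\gamma)^L$. Split the rows into $\lceil8\log(|\mathcal N|/\delta)\rceil$ groups of size $\lceil4V/\delta^2\rceil$, and estimate each $\mu(\mb v)$ by the median of the group means of $W$. Each group mean is within $\delta$ of $\mu(\mb v)$ with probability at least $3/4$. By Hoeffding's inequality and a union bound, all the medians are within $\delta$ with probability at least $1-\delta$.

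We output the classifier whose $\mb v\in\mathcal N$ has the smallest estimate. On the event above, its error is at most $\min_{\mathcal N}\mu+4\delta$. The number of rows used satisfies $\log n\lesssim\log(1/\gamma)+K$.

\emph{A good point of the net.} Choose $f\in\FH$ for which $e_0=\pr\{Yf(x)<\gamma\}$ is zero in the separable problem, and within $\delta$ of its infimum in the agnostic problem. Take $w$ from Lemma~\ref{lem:approx} and set $\bar w=w\ind_{\{|w|\le4/\gamma\}}$, so that $\E|w-\bar w|\le\gamma/4$. Let $b_l=\bar w(\omega_l)/\sqrt L$, and let $e_1$ be the probability, given the hashes, that $Yf(x)\ge\gamma$ and $Y\mb s(x)^T\mb b<\gamma/2$. As $\E\bar w^2\le1$ and $\E\bar w^4\le16/\gamma^2$, Chebyshev's inequality gives
\[
\E e_1\le\frac{16}{L\gamma^2}\le\frac\delta{\sqrt V},\qquad\pr(\|\mb b\|_2^2>2)\le\frac{16}{L\gamma^2}\le\delta .
\]

Suppose $\|\mb b\|_2^2\le2$. Let $\mb v^\circ\in\mathcal N$ be nearest to $\mb b/\|\mb b\|_2$, or arbitrary if $\mb b=\mb 0$. Whenever $Y\mb s(x)^T\mb b\ge\gamma/2$, we have $Y\mb s(x)^T\mb v^\circ\ge\gamma/6$, and hence $\tau(\mb v^\circ)\ge g$. Since $|\psi|\le\sqrt V$, parts (ii) and (iii) of Lemma~\ref{lem:coins} give
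\[
\mu(\mb v^\circ)\le2\delta+(1+\delta)e_0+\sqrt V\,e_1 .
\]
Here (iii) is needed only when $e_0>0$, that is, in the agnostic problem. Adding the probabilities of the two exceptional events, the expected error is at most $e_0+10\delta$, as required. \qed

\subsection{Proof of Theorem~\ref{thm:ldp}}
For the lower bound we need only extend Lemma~\ref{lem:hyper}. Let $F_v(\mb z)$ be the density at $v$ of the message given $\mb z$, with respect to its law under uniform $\mb z$. Then $F_v$ has mean $1$ and is at most $e^\alpha$, so $\|F_v\|_{1+r^2}\le e^{\alpha r^2}$. Integrating \eqref{eq:Dv} over $v$ gives the lemma with $\alpha$ in place of $B$.

For the upper bound, note that the estimator above uses the labels only through the stored bits. Take $B=\lfloor\alpha\rfloor$ and flip each stored bit independently with probability $1/(1+e)$. This is $\alpha$-locally private, and it multiplies the mean of each bit by $\lambda=\tanh(1/2)$. Use Lemma~\ref{lem:coins} with $\lambda g$ in place of $g$. In the case $h\ge64$, the signs are i.i.d.\ with mean $\lambda\tau$. In the case $h<64$, divide $W$ by $\lambda$. The rest of the proof is unchanged. \qed

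\section{Least squares results}
\subsection{Upper bounds in Theorem~\ref{thm:ls}}
Given the hashes, let $F(\mb b)=\E\{\mb s(x)^T\mb b-f(x)\}^2$. Since $|f|\le R$, we have $\E Y^2\le\tau^2:=\sigma^2+R^2$. We form an estimate $(\hat y-Y)\hat{\mb s}$ of $\frac12\nabla F(\mb b)$ from each row.

For (ii), take $L=B$, $\hat y=\mb s(x)^T\mb b$ and $\hat{\mb s}=\mb s(x)$, and put $\vartheta=1$. For (i), draw independent uniform indices $l_0,\ldots,l_{B-1}\in\{1,\ldots,L\}$ for each row as part of $U$, and store the corresponding hashes. With $\mb e_l$ the coordinate vectors, take
\[
\hat y=\sqrt L\,b_{l_0}s_{\omega_{l_0}}(x),\qquad\hat{\mb s}=\frac{\sqrt L}{B-1}\sum_{j=1}^{B-1}s_{\omega_{l_j}}(x)\mb e_{l_j},\qquad\vartheta=1+\frac L{B-1}.
\]
In both cases, given the hashes and the observation, $\hat y$ and $\hat{\mb s}$ are independent and unbiased for $\mb s(x)^T\mb b$ and $\mb s(x)$. Their second moments are at most $\|\mb b\|_2^2$ and $\vartheta$. So the gradient estimate is unbiased, with second moment at most $2\vartheta(\|\mb b\|_2^2+\tau^2)$.

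Start from $\mb b_1=\mb 0$, and at step $t$ subtract $\lambda=R/(2\tau\sqrt{\vartheta n})$ times the estimate from row $t$. Let $\mb b^*$ be as in Lemma~\ref{lem:approx}, and put $D_t=\E\|\mb b_t-\mb b^*\|_2^2$. Convexity of $F$ and the bound $\E\|\mb b_t\|_2^2\le2D_t+2R^2$ give
\[
D_{t+1}\le aD_t-\lambda\E\{F(\mb b_t)-F(\mb b^*)\}+6\lambda^2\vartheta\tau^2,\qquad a=1+4\lambda^2\vartheta\le1+1/n .
\]
Multiply by $a^{-t}$ and sum over $t\le n$, using $D_1\le R^2$ and $\sum_ta^{-t}\ge n/e$. The average $\bar{\mb b}$ of the $\mb b_t$ with weights proportional to $a^{-t}$ then satisfies
\[
\E F(\bar{\mb b})\le\E F(\mb b^*)+\frac{eR^2}{\lambda n}+6\lambda\vartheta\tau^2\le\frac{R^2}L+9R\tau\sqrt{\frac\vartheta n}.
\]
As $\tau^2\le2\sigma^2$, this proves (ii). Taking $L=\lceil(\nu B)^{1/3}\rceil$ proves (i). \qed

\subsection{Lower bounds in Theorem~\ref{thm:ls}}
If $\mb z$ is uniform on $\{-1,1\}^d$ and $Z$ is any random element, then
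\begin{equation}\label{eq:info}
\E\|\E(\mb z\,|\,Z)\|_2^2\le2\sum_jI(z_j;Z)\le2I(\mb z;Z).
\end{equation}
Here $I$ is mutual information in nats, and we have used Pinsker's inequality and the independence of the $z_j$. We condition on $U$ throughout.

Let $d\le q$ and $m=\lfloor q/d\rfloor$. Code a uniform $\mb z\in\{-1,1\}^d$ as a row by giving each coordinate $m$ columns for each sign, and adding $q-md$ constant columns. Let $\mb a$ be uniform on $\{-1,1\}^d$, and put $\delta=R/(3d)$ and $f=\delta\,\mb a^T\mb z$. This signal is linear in the row, with $2q\|\mbb\beta\|_2^2=4qd\delta^2/m\le8d^2\delta^2\le R^2$. Since $|f|\le\sigma$, we can take $Y\in\{-\sigma,\sigma\}$ with conditional mean $f$.

Let $P_0$ be the law under which $\mb z$ and $Y$ are independent and uniform. Given $\mb a$, the pair $(M_i,Y_i)$ has likelihood ratio $1+\delta Y_i\,\mb a^T\E_0(\mb z_i\,|\,M_i,Y_i)/\sigma^2$ with respect to its law under $P_0$. Mutual information is at most the average $\chi^2$-divergence from any fixed law. Hence, by \eqref{eq:info},
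\[
I(\mb a;M_i,Y_i)\le\frac{\delta^2}{\sigma^2}\E_0\|\E_0(\mb z_i\,|\,M_i,Y_i)\|_2^2\le\frac{\delta^2}{\sigma^2}\min(d,2B).
\]
The rows are independent given $\mb a$. So the stored data carry information at most $I_n=\nu\min(d,2B)/(9d^2)$ about $\mb a$.

The coordinates of $\mb z$ are orthonormal, so by \eqref{eq:info} applied to $\mb a$, the Bayes risk is at least $\delta^2(d-2I_n)$. For $d=\lceil\min\{\nu^{1/2},(\nu B)^{1/3}\}\rceil\le q$, we have $2I_n\le d/2$. The risk is then at least $R^2/(18d)$, which proves (i).

For (ii), the term $R^2\nu^{-1/2}$ follows from (i), and it dominates if $q<4B$. Otherwise take $d=4B$ and let $M$ be the code of the new row. Even when $\mb a$ is known, the Bayes risk is $\delta^2\{d-\E\|\E(\mb z\,|\,M)\|_2^2\}\ge\delta^2(d-2B)=R^2/(72B)$. \qed

\section{Technical lemmas}
\begin{lem}\label{lem:priors}
Let $k\ge1$ and $0<2g\le\rho$.
\begin{enumerate}[(i)]
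\item There are probability measures $\Pi_+$ on $[g,\rho]$ and $\Pi_-$ on $[-\rho,\rho]$ with the same moments of order at most $k$, such that $\Pi_+(\{g\})$ and $\Pi_-(\{-g\})$ are at least $\exp(-4k\sqrt{g/\rho})$.
\item There is a probability measure $\Pi$ on $[-\rho,\rho]$ whose odd moments of order at most $2k+1$ vanish, such that $\Pi([g,\rho])\ge1/2+\exp(-8kg/\rho)/36$.
\end{enumerate}
\end{lem}
\begin{proof}
Given $y<s_0<s_k$, take the nodes $s_j=s_0+(s_k-s_0)\sin^2\{j\pi/(2k)\}$, $j=0,\ldots,k$. The Lagrange weights $\lambda_j=\prod_{i\ne j}(s_i-y)/(s_i-s_j)$ satisfy $P(y)=\sum_j\lambda_jP(s_j)$ for all polynomials $P$ of degree at most $k$. The sign of $\lambda_j$ is $(-1)^j$, and $\lambda_0\ge1$. Take for $P$ the rescaled Chebyshev polynomial with $P(s_j)=(-1)^j$. Since $T_k(1+z)\le e^{k\sqrt{2z}}$ for $z\ge0$,
\[
\Lambda:=\sum_j|\lambda_j|=T_k\Big(1+2\frac{s_0-y}{s_k-s_0}\Big)\le\exp\Big(2k\sqrt{\frac{s_0-y}{s_k-s_0}}\Big).
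\]

For (i), take $(y,s_0,s_k)=(-g,g,\rho)$, so that $\Lambda\le\exp(4k\sqrt{g/\rho})$. The measures $\sum_{j\text{ even}}\lambda_j\delta_{s_j}$ and $\delta_{-g}+\sum_{j\text{ odd}}|\lambda_j|\delta_{s_j}$ have the same moments up to order $k$. Their common mass is $(1+\Lambda)/2\le\Lambda$, and normalising them gives $\Pi_+$ and $\Pi_-$.

For (ii), take $(y,s_0,s_k)=(g^2,2g^2,\rho^2)$, so that $\Lambda\le e^{3kg/\rho}$. Attach the weight $c=1/g$ to the point $t=g$, and the weight $c=-\lambda_j/\sqrt{s_j}$ to each point $t=\sqrt{s_j}$. Then $\sum c\,tP(t^2)=0$ whenever $P$ has degree at most $k$. Let $\Pi$ put mass proportional to $|c|$ at $\sgn(c)\,t$. Its odd moments vanish as required, and
\[
\Pi([g,\rho])=\frac12+\frac{\sum c}{2\sum|c|},\qquad\sum|c|\le\frac{2\Lambda}g .
\]

The sum $\sum c$ is the error at $s=g^2$ of the polynomial interpolating $s^{-1/2}$ at the nodes. We have $s^{-1/2}=\pi^{-1}\int_0^\infty v^{-1/2}(s+v)^{-1}dv$, and the interpolation error of $(s+v)^{-1}$ is $(s+v)^{-1}\prod_j(s_j-s)/(s_j+v)$. Keeping only $v\le g^2$, we find
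\[
\sum c=\frac1\pi\int_0^\infty\frac{v^{-1/2}}{g^2+v}\prod_{j=0}^k\frac{s_j-g^2}{s_j+v}\,dv\ge\frac1{2g}\prod_{j=0}^k\frac{1-g^2/s_j}{1+g^2/s_j}\ge\frac1{2g}\exp\Big(-3\sum_{j=0}^k\frac{g^2}{s_j}\Big).
\]
Now $s_j\ge2g^2+\rho^2j^2/(2k^2)$, so comparison with an integral gives $\sum_jg^2/s_j\le1/2+\pi kg/(2\rho)$. The claim follows because $8e^{3/2}<36$ and $3+3\pi/2<8$.
\end{proof}

\begin{lem}\label{lem:poly}
There is a universal $C_1\ge1$ with the following property. Let $0<2g\le\rho\le1$, $\delta\le1/4$ and $\kappa\in\{1/2,1\}$, and put $k=\lceil C_1\log(1/\delta)(\rho/g)^\kappa\rceil$. There is a polynomial $P(\tau)=\sum_{j=0}^kp_j(\tau/\rho)^j$ with $\sum_j|p_j|\le16^k$, such that $P\ge\ind_{\{\tau\le0\}}-\delta$ on $[-\rho,\rho]$ and $P\le\delta$ on $[g,\rho]$. If $\kappa=1$, then also $P\le1$ on $[-\rho,\rho]$.
\end{lem}
\begin{proof}
Write $\|\cdot\|$ for the sum of the absolute coefficients in the variable $\tau/\rho$. This norm is submultiplicative. So the recurrence $T_{j+1}(z)=2zT_j(z)-T_{j-1}(z)$ gives $\|T_j(z)\|\le(2\|z\|+1)^j$ for any polynomial $z$.

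For $\kappa=1/2$, let $z(\tau)=(\rho+g-2\tau)/(\rho-g)$ and $m=\lceil\log(1/\delta)\sqrt{\rho/g}\rceil$, and take
\[
P(\tau)=\{T_m(z(\tau))/T_m(z(0))\}^2 .
\]
Then $P\ge0$ everywhere, and $P\ge1$ for $\tau\le0$. Since $\|z\|\le7$, we have $\|P\|\le15^{2m}$. Next, $z(0)\ge1+2g/\rho\ge\cosh\sqrt{2g/\rho}$, so $T_m(z(0))\ge\frac12\exp(m\sqrt{2g/\rho})$. On $[g,\rho]$ we have $|z|\le1$, and therefore $P\le4\delta^2\le\delta$.

For $\kappa=1$, we use Jackson's theorem: a $\Lambda$-Lipschitz function on $[-1,1]$ is uniformly within $C\Lambda/j$ of a polynomial of degree $j$. Apply it, in the variable $\tau/\rho$, to the function that equals $7/8$ for $\tau\le0$, equals $1/8$ for $\tau\ge g$, and is linear in between. We obtain a polynomial $Q:[-\rho,\rho]\to[0,1]$ of degree $O(\rho/g)$, with $Q\ge3/4$ on $[-\rho,0]$ and $Q\le1/4$ on $[g,\rho]$.

Let $P(\tau)=\pr\{\mathrm{Bin}(j,Q(\tau))>j/2\}$, where $j=\lceil8\log(1/\delta)\rceil$. Hoeffding's inequality gives the stated bounds on $P$. Finally, $|P|\le1$ on $[-\rho,\rho]$, so its Chebyshev coefficients are at most $2$ in modulus, and $\|P\|\le2\sum_{i\le k}3^i\le16^k$.
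\end{proof}

\begin{thebibliography}{99}\small
\bibitem[Arriaga and Vempala(2006)]{AV06} R.~Arriaga and S.~Vempala. An algorithmic theory of learning: robust concepts and random projection. \emph{Machine Learning}, 63, 2006.
\bibitem[Bach(2017)]{B17} F.~Bach. On the equivalence between kernel quadrature rules and random feature expansions. \emph{JMLR}, 18, 2017.
\bibitem[Barnes et~al.(2020)]{BHO20} L.~Barnes, Y.~Han and A.~\"Ozg\"ur. Lower bounds for learning distributions under communication constraints via Fisher information. \emph{JMLR}, 21, 2020.
\bibitem[Bouchard et~al.(2013)]{BJD13} M.~Bouchard, A.-L.~Jousselme and P.-E.~Dor\'e. A proof for the positive definiteness of the Jaccard index matrix. \emph{Int.\ J.\ Approx.\ Reasoning}, 54, 2013.
\bibitem[Broder et~al.(2000)]{BCFM00} A.~Broder, M.~Charikar, A.~Frieze and M.~Mitzenmacher. Min-wise independent permutations. \emph{J.\ Comput.\ Syst.\ Sci.}, 60, 2000.
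\bibitem[Cai and Low(2011)]{CL11} T.~Cai and M.~Low. Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. \emph{Ann.\ Statist.}, 39, 2011.
\bibitem[Cesa-Bianchi et~al.(2011)]{CSS11} N.~Cesa-Bianchi, S.~Shalev-Shwartz and O.~Shamir. Efficient learning with partially observed attributes. \emph{JMLR}, 12, 2011.
\bibitem[Charikar(2002)]{C02} M.~Charikar. Similarity estimation techniques from rounding algorithms. \emph{STOC}, 2002.
\bibitem[Dagan and Feldman(2020)]{DF20} Y.~Dagan and V.~Feldman. Interaction is necessary for distributed learning with privacy or communication constraints. \emph{STOC}, 2020. arXiv:1911.04014.
\bibitem[Daniely and Feldman(2019)]{DaF19} A.~Daniely and V.~Feldman. Locally private learning without interaction requires separation. \emph{NeurIPS}, 2019.
\bibitem[Gavinsky et~al.(2007)]{GKKRW07} D.~Gavinsky, J.~Kempe, I.~Kerenidis, R.~Raz and R.~de Wolf. Exponential separations for one-way quantum communication complexity, with applications to cryptography. \emph{STOC}, 2007.
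\bibitem[Hazan and Koren(2012)]{HK12} E.~Hazan and T.~Koren. Linear regression with limited observation. \emph{ICML}, 2012.
\bibitem[Hill and Slawski(2026)]{HS26} D.~Hill and M.~Slawski. Linear regression from 1-bit quantized data. arXiv:2603.28989, 2026.
\bibitem[Kanade and Thaler(2014)]{KT14} V.~Kanade and J.~Thaler. Distribution-independent reliable learning. \emph{COLT}, 2014.
\bibitem[Li and K\"onig(2011)]{LK11} P.~Li and A.~C.~K\"onig. Theory and applications of $b$-bit minwise hashing. \emph{Commun.\ ACM}, 54, 2011.
\bibitem[Li et~al.(2011)]{LSMK11} P.~Li, A.~Shrivastava, J.~Moore and A.~C.~K\"onig. Hashing algorithms for large-scale learning. \emph{NIPS}, 2011.
\bibitem[O'Donnell(2014)]{OD14} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem[Rahimi and Recht(2008)]{RR08} A.~Rahimi and B.~Recht. Uniform approximation of functions with random bases. \emph{Allerton}, 2008.
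\bibitem[Reeve and Kab\'an(2021)]{RK21} H.~Reeve and A.~Kab\'an. Statistical optimality conditions for compressive ensembles. arXiv:2106.01092, 2021.
\bibitem[Shah and Meinshausen(2018)]{SM18} R.~D.~Shah and N.~Meinshausen. On $b$-bit min-wise hashing for large-scale regression and classification with sparse data. \emph{JMLR}, 18, 2018. arXiv:1308.1269.
\bibitem[Smith et~al.(2017)]{STU17} A.~Smith, A.~Thakurta and J.~Upadhyay. Is interaction necessary for distributed private learning? \emph{IEEE Symposium on Security and Privacy}, 2017.
\bibitem[Tripp et~al.(2023)]{TBSH23} A.~Tripp, S.~Bacallado, S.~Singh and J.~M.~Hern\'andez-Lobato. Tanimoto random features for scalable molecular machine learning. \emph{NeurIPS}, 2023.
\bibitem[Wu and Yang(2019)]{WY19} Y.~Wu and P.~Yang. Chebyshev polynomials, moment matching, and optimal estimation of the unseen. \emph{Ann.\ Statist.}, 47, 2019.
\bibitem[Zhang et~al.(2013)]{ZDJW13} Y.~Zhang, J.~Duchi, M.~Jordan and M.~Wainwright. Information-theoretic lower bounds for distributed statistical estimation with communication constraints. \emph{NIPS}, 2013.
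\bibitem[Zheng et~al.(2017)]{ZMW17} K.~Zheng, W.~Mou and L.~Wang. Collect at once, use effectively: making non-interactive locally private learning possible. \emph{ICML}, 2017.
\end{thebibliography}

\end{document}
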